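\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cW}{{\cal W}}
\newcommand{\cB}{{\cal B}}
\newcommand{\hc}{{\rm h.c.}}

\begin{document}

\title{Robust determination of the triple gauge couplings\\
from the scalar boson couplings at dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Higgs data constrain the triple gauge couplings through relations that
hold at dimension six and fail at dimension eight. We derive the
relations that replace them at tree level through order $1/\Lambda^4$.
We keep every operator and all double insertions, and assume nothing
about flavor, $C$ or $P$. Given $\lambda_\gamma$ and
$\tilde\lambda_\gamma$, the other nine $WW\gamma$ and $WWZ$ couplings
are fixed by the electric charge, $M_W/M_Z$ and Higgs couplings with at
most four legs. Exactly two combinations are fixed by three--leg Higgs
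couplings alone. We also show that the result is optimal: both
double--Higgs and $hWWV$ couplings are needed, and four legs are not
enough at the next order. The results are analytic and involve no new
fit.
\end{abstract}

\section{Low energy effective Lagrangian: choosing a normal form}

If the scalar boson $h$ belongs to an electroweak doublet, the operators
that modify its couplings also modify the triple gauge couplings (TGC).
Corbett, \'Eboli, Gonzalez--Fraile and Gonzalez--Garcia used this fact
to turn a six--parameter fit of Higgs data into bounds on
$\Delta\kappa_\gamma$ and $\Delta g_1^Z$~\cite{source}. The connection
was later worked out for the full dimension--six
Lagrangian~\cite{primaries}, and it is built into current global
fits~\cite{fits}.

Dimension--eight operators are known to spoil these
correlations~\cite{hisz,brivio}. They enter at order $1/\Lambda^4$, as
do the squared dimension--six terms that often drive diboson bounds. The
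vertices are known at this order as functions of the Wilson
coefficients~\cite{geo}, and the TGC have been fitted with restricted
sets of operators~\cite{univ,gillies}. Two earlier works are closest to
ours. Chakraborty, Chattopadhyay and Gupta found the linear relations
that survive at dimension eight among the couplings responsible for
$s^2$ growth in longitudinal scattering~\cite{hedron}. Bertuzzo, Grojean
and Gupta proposed to probe dimension--eight operators through the
breaking of dimension--six predictions~\cite{bgg}. Here we express the
TGC in terms of Higgs couplings with all terms of order $1/\Lambda^4$
included, which to our knowledge has not been done.

We take $SU(2)_L\otimes U(1)_Y$ to be linearly realized and work at tree
level. The symbol $\doteq$ denotes equality up to $O(\Lambda^{-6})$. The
gauge couplings are absorbed in the fields, so that
$D_\mu\Phi=(\partial_\mu+\frac i2 b_\mu+\frac i2\sigma^a w^a_\mu)\Phi$.
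In unitary gauge
\begin{equation}
\Phi=\begin{pmatrix}0\\ \phi/\sqrt2\end{pmatrix},\qquad
D\Phi=\begin{pmatrix} i\phi\,w^+/2\\ (d\phi-i\phi z/2)/\sqrt2\end{pmatrix},
\qquad z=w^3-b,\qquad x=\frac{\phi^2}{v^2},
\label{ug}
\end{equation}
where $v$ is the minimum of the full potential. For vectors we write
$(a\wedge b)_{\mu\nu}=a_\mu b_\nu-a_\nu b_\mu$ and $da=\partial\wedge a$,
and for antisymmetric tensors $X\cdot Y=X_{\mu\nu}Y^{\mu\nu}$. The field
strengths are
\begin{equation}
\cB=db,\qquad \cW^3=dw^3+\Omega,\qquad \cW^+=dw^++i\,w^3\wedge w^+,
\qquad \Omega=i\,w^+\wedge w^- .
\end{equation}
We also need the combinations
\begin{equation}
Y=\cW^3\cdot\Omega+\big[i\,\cW^-\cdot(z\wedge w^+)+\hc\big],\qquad
Y_C=\cW^-\cdot(z\wedge w^+)+\hc
\end{equation}

Field redefinitions do not change the $S$ matrix~\cite{eom}. They bring
any such Lagrangian, up to $O(\Lambda^{-6})$, to the complete bases of
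Ref.~\cite{warsaw} at dimension six and Ref.~\cite{dim8} at dimension
eight. With $X$ a field strength, the bosonic classes are $\Phi^6$,
$\Phi^4D^2$, $X^2\Phi^2$, $X^3$ at dimension six and $\Phi^8$,
$\Phi^6D^2$, $X^2\Phi^4$, $X^3\Phi^2$, $X\Phi^4D^2$, $\Phi^4D^4$,
$X^2\Phi^2D^2$, $X^4$ at dimension eight. We sort the operators as
follows.
\begin{itemize}

\item Operators with fermions or gluons do not enter tree amplitudes
whose legs are all $h$, $W$, $Z$ or $\gamma$. Their coefficients remain
arbitrary.

\item The operators in $\Phi^4D^4$, $X^2\Phi^2D^2$ and $X^4$ are products
of four factors, each equal to $D\Phi$, $(D\Phi)^\dagger$ or $X$. Their
vertices have at least four legs. We call their sum ${\cal L}_4$.

\item The classes $\Phi^6$, $\Phi^8$, $\Phi^4D^2$ and $\Phi^6D^2$ change
the potential, the kinetic term of $\phi$ and the vector mass terms. The
$W$ mass term changes only at dimension eight.

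\item The classes $X^2\Phi^2$ and $X^2\Phi^4$ give $\cW^a\cdot\cW^a$,
$\cW^3\cdot\cB$ and $\cB\cdot\cB$ times $x$ or $x^2$, and also
$x^2\,\cW^3\cdot\cW^3$. The classes $X^3$ and $X^3\Phi^2$ give
$\cW^+\cW^-\cW^3$ times $1$ or $x$, and also $x\,\cW^+\cW^-\cB$. Each
term has a dual, in which one field strength is replaced by
$\tilde X_{\mu\nu}=\frac12\epsilon_{\mu\nu\alpha\beta}X^{\alpha\beta}$.

\item The class $X\Phi^4D^2$ consists of three operators and their duals.
With $\rho=x^2$, Eq.~(\ref{ug}) gives
\begin{align*}
i(\Phi^\dagger\Phi)(D_\mu\Phi)^\dagger D_\nu\Phi\,\cB^{\mu\nu}
&\propto \cB\cdot(2\rho\,\Omega-d\rho\wedge z),\\
i(\Phi^\dagger\Phi)(D_\mu\Phi)^\dagger\sigma^aD_\nu\Phi\,\cW^{a\mu\nu}
&\propto 2\rho Y+E,\\
i\epsilon^{abc}(\Phi^\dagger\sigma^a\Phi)
(D_\mu\Phi)^\dagger\sigma^bD_\nu\Phi\,\cW^{c\mu\nu}
&\propto 2\rho Y_C-E_C,
\end{align*}
where $E=\cW^3\cdot(d\rho\wedge z)+[\cW^-\cdot(d\rho\wedge w^+)+\hc]$ and
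$E_C=i\,\cW^-\cdot(d\rho\wedge w^+)+\hc$
\end{itemize}

The terms containing $d\rho$ can be removed. Using
$dz=\cW^3-\cB-\Omega$, we find for three shifts of the gauge fields
\begin{equation}
\begin{array}{ll}
\delta b=\rho z: &
\cB\cdot\delta\cB=\cB\cdot(d\rho\wedge z)+\rho\,\cB\cdot(\cW^3-\cB-\Omega),\\[3pt]
\delta w^3=\rho z,\ \ \delta w^\pm=\rho w^\pm: &
\cW^a\cdot\delta\cW^a=E+\rho\,(\cW^a\cdot\cW^a-\cW^3\cdot\cB+Y),\\[3pt]
\delta w^\pm=\pm i\rho w^\pm: & \cW^a\cdot\delta\cW^a=E_C .
\end{array}
\label{shifts}
\end{equation}
Applied with coefficients of order $\Lambda^{-4}$, these shifts add
arbitrary multiples of the right--hand sides to the Lagrangian. Their
only other effects at this order are fermionic terms and mass terms
proportional to $x^3$. The three operators therefore reduce to
$\rho\,\cB\cdot(\Omega+\cW^3-\cB)$,
$\rho\,(Y-\cW^a\cdot\cW^a+\cW^3\cdot\cB)$ and $2\rho Y_C$. Their duals
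reduce in the same way, because $\tilde\cB\cdot\delta\cB$ and
$\tilde\cW^a\cdot\delta\cW^a$ are total derivatives.

The most general electroweak bosonic Lagrangian is thus
\begin{align}
{\cal L}_{\rm eff}\doteq{}&-\tfrac14F_W\,\cW^a\cdot\cW^a
-\tfrac12 S\,\cW^3\cdot\cB-\tfrac14F_B\,\cB\cdot\cB \nonumber\\
&-\tfrac12x^2\big[\tfrac12u\,\cW^3\cdot\cW^3+p_B\,\cB\cdot\Omega
+p_WY+p_CY_C\big]\nonumber\\
&-i\,\cW^+_{\mu\nu}\cW^{-\nu\alpha}
\big[(l_0+l_Wx)\cW^3+l_Bx\,\cB\big]_\alpha{}^{\mu}+\mbox{duals}\nonumber\\
&+\tfrac14v^2x(1+t_Wx^2)\,w^+_\mu w^{-\mu}
+\tfrac18v^2x(1+t_1x+t_2x^2)\,z_\mu z^\mu+{\cal L}_\phi+{\cal L}_4 .
\label{leff}
\end{align}
Here ${\cal L}_\phi$ holds the kinetic term and potential of $\phi$. The
functions $F_W$, $F_B$ and $S$ are quadratic polynomials in $x$, and
$S(0)=0$. Their linear coefficients, $l_0$ and $t_1$ are
$O(\Lambda^{-2})$. Their quadratic coefficients and all the other
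displayed parameters, except $v$, are $O(\Lambda^{-4})$. The dual terms
have the same form and the same counting, and their coefficients carry a
tilde.

We now define the physical couplings. Let $h$, $W^\pm$ and
$\vec V=(A,Z)$ be the canonical mass eigenstates, with $h$ chosen so that
the kinetic term in ${\cal L}_\phi$ is exactly $\frac12(\partial h)^2$.
With $V_{\mu\nu}=\partial_\mu V_\nu-\partial_\nu V_\mu$, the terms
outside ${\cal L}_4$ that contain two or three vectors are
\begin{align}
{\cal L}={}&M_W^2(h)\,W^+_\mu W^{-\mu}+\tfrac12M_Z^2(h)\,Z_\mu Z^\mu
-\tfrac12n(h)\,W^+_{\mu\nu}W^{-\mu\nu}
-\tfrac14\sum_{U,V}N_{UV}(h)\,U_{\mu\nu}V^{\mu\nu}\nonumber\\
&-i\sum_V\Big[G_V(h)\big(W^+_{\mu\nu}W^{-\mu}-W^-_{\mu\nu}W^{+\mu}\big)V^\nu
+K_V(h)\,W^+_\mu W^-_\nu V^{\mu\nu}\nonumber\\
&\qquad\qquad+L_V(h)\,W^+_{\mu\nu}W^{-\nu\alpha}V_\alpha{}^\mu\Big]
-J(h)\big(W^-_{\mu\nu}Z^\mu W^{+\nu}+\hc\big)+\mbox{duals},
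\label{lphys}
\end{align}
where $U,V=\gamma,Z$. We treat $\vec G$, $\vec K$, $\vec L$ as
two--component vectors and $N$ as a symmetric matrix, and we define
\begin{equation}
\vec\Delta(h)=\vec K(h)-\vec G(h),\qquad
R(h)=\frac{M_Z^2(h)}{M_W^2(h)},\qquad r(h)=\frac{M_W^2(h)}{M_W^2(0)} .
\end{equation}

These functions, written without argument, stand for their values at
$h=0$. Thus $n=1$, $N=\mathbf 1$ and $G_\gamma=e$. The usual
TGC~\cite{hpzh} are
\begin{equation}
\big(G_V,\ K_V,\ \tilde\Delta_V,\ M_W^2L_V,\ M_W^2\tilde L_V\big)
=g_{WWV}\big(g_1^V,\ \kappa_V,\ \tilde\kappa_V,\ \lambda_V,\
\tilde\lambda_V\big),
\end{equation}
with $g_{WW\gamma}=e$, $g_{WWZ}=ec/s$, $c=M_W/M_Z$ and $s^2=1-c^2$. On
shell, $J$ and $\tilde J$ are proportional to $g_4^Z$ and $g_5^Z$. This
makes eleven TGC. Constant parts of $\tilde n$ and $\tilde N$, and a
constant common to $\tilde G_V$ and $\tilde K_V$, multiply total
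derivatives and will not appear.

Primes denote derivatives with respect to $r$ at $h=0$:
\begin{equation}
f'=\frac{\partial_hf}{\partial_hr},\qquad
f''=\frac{\partial_h^2f-f'\,\partial_h^2r}{(\partial_hr)^2}.
\end{equation}
Hence $n'$, $N'$, $R'$ are read from the vertices with one Higgs and two
vectors, and $n''$, $N''$, $R''$ also need those with two Higgs bosons.
The couplings $\vec G'$, $\vec K'$, $\vec L'$, $J'$ are read from the
$hWWV$ vertices.

All of these couplings are fixed by on--shell amplitudes, so they do not
depend on the starting basis and cannot be mimicked by ${\cal L}_4$. For
three legs, Eq.~(\ref{lphys}) contains just the standard independent
structures~\cite{hpzh,onshell}. These fix the exchange diagrams of the
four--leg amplitudes. It remains to show that the contact terms are
linearly independent on shell, which we do through their high energy
limit, in the spirit of Ref.~\cite{onshell}.

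Table~\ref{tab} lists the contact terms. In each one, a polarization
$\varepsilon_i$ enters either through $f_i=p_i\wedge\varepsilon_i$ or
bare. Suppose that a nontrivial combination vanishes on shell. By scaling
up the momenta, its part of highest degree vanishes for massless momenta
and all $\varepsilon_i$ with $\varepsilon_i\cdot p_i=0$. Among the terms
present in this part, choose one whose set $I$ of bare legs is maximal,
and put $\varepsilon_i=p_i$ for $i\in I$. Then $f_i=0$ for $i\in I$, so
only terms with this same set $I$ survive. They span the massless
helicity amplitudes in one row of the table. Those are linearly
independent and as numerous as the terms, which is a contradiction.

\begin{table}[t]
\centering\small
\begin{tabular}{lccll}
\hline
 & degree & $I$ & contact terms (number) & massless amplitudes\\
\hline
$hWWV$ & 3 & $\{1\}$ & $p_4^\mu\varepsilon_1^\nu T_{\mu\nu}(f_2,f_3)$ (6)
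 & $[23]^2s_{12}$, $[23]^2s_{13}$, $[2|p_1|3\rangle^2$, c.c.\\
 & 3 & $\emptyset$ & ${\rm tr}(f_1f_2f_3)$ and dual (2)
 & $[12][23][31]$, c.c.\\
 & 1 & $\{1,2,3\}$
 & $(p_4\cdot\varepsilon_i)(\varepsilon_j\cdot\varepsilon_k)$ (3)
 & $s_{12}^2$, $s_{13}^2$, $s_{23}^2$\\
 & 1 & $\{1,2\}$
 & $\varepsilon_1^\mu\varepsilon_2^\nu f_{3\mu\nu}$ and dual (2)
 & $[3|p_1p_2|3]$, c.c.\\
\hline
$hhVV$ & 4 & $\emptyset$ & $p_3^{(\mu}p_4^{\nu)}T_{\mu\nu}(f_1,f_2)$ (4)
 & $[12]^2s_{12}$, $[1|p_3|2\rangle^2$, c.c.\\
 & 2 & $\{1,2\}$ & $(p_3\cdot p_4)(\varepsilon_1\cdot\varepsilon_2)$,
 $p_3^{(\mu}p_4^{\nu)}\varepsilon_{1\mu}\varepsilon_{2\nu}$ (2)
 & $s_{12}^2$, $s_{13}^2+s_{23}^2$\\
 & 2 & $\emptyset$ & $f_1\cdot f_2$ and dual (2) & $[12]^2$, c.c.\\
 & 0 & $\{1,2\}$ & $\varepsilon_1\cdot\varepsilon_2$ (1) & $s_{12}$\\
\hline
\end{tabular}
\caption{Contact terms from Eq.~(\ref{lphys}) and ${\cal L}_4$, up to
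relabeling of the vectors. The Higgs legs come last, $VV$ is any neutral
pair of vectors, and $s_{ij}=(p_i+p_j)^2$. The symbol $T_{\mu\nu}$ runs
over the rank--two tensors bilinear in two field strengths. There are
six: a trace, an antisymmetric and a symmetric traceless one for each
parity.}
\label{tab}
\end{table}

\section{Results}

Our main result is that, for arbitrary Wilson coefficients,
\begin{align}
2\vec\Delta&\doteq\vec\Delta'+(N'-N'')\vec K-(n'-n'')\vec G,
\label{resA}\\
\vec K_*\cdot\vec G_*&\doteq\big(R-R'+\tfrac12R''\big)K_{*Z}^2,
\label{resB}\\
e\,(L_Z-L_Z')&\doteq G_Z\,(L_\gamma-L_\gamma'),\qquad
J\doteq\tfrac12J',
\label{resC}
\end{align}
where
\begin{equation}
\vec K_*=\vec K-\tfrac12\big(\vec K'-N'\vec K\big),\qquad
\vec G_*=\vec G-\tfrac12\big(\vec G'-n'\vec G\big).
\end{equation}
Equations (\ref{resA}) and (\ref{resC}) also hold with tildes on
$\Delta$, $N$, $n$, $L$ and $J$, while the explicit factors $K$ and $G$
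stay as they are.

These nine equations determine $\kappa_\gamma$, $\kappa_Z$, $g_1^Z$,
$\lambda_Z$, $\tilde\kappa_\gamma$, $\tilde\kappa_Z$, $\tilde\lambda_Z$,
$g_4^Z$ and $g_5^Z$. Indeed, when all primed couplings vanish,
Eq.~(\ref{resA}) reads $\vec\Delta=0$, and Eq.~(\ref{resB}) then reads
$e^2+G_Z^2=RG_Z^2$. The standard model value $G_Z=ec/s$ is a simple root.
The Jacobian in $(\vec\Delta,G_Z)$ is therefore nonzero, and the solution
is unique order by order in $1/\Lambda^2$. The remaining equations give
the other six couplings directly.

To derive the relations, write $w^\pm=gW^\pm$ with $g^{-2}=F_W(1)$, and
$w^3=\vec w\cdot\vec V$, $b=\vec b\cdot\vec V$. The photon is massless, so
$\vec z=\vec w-\vec b$ has the form $(0,g_Z)$. Substituting in
Eq.~(\ref{leff}) and using $x$ as the argument, we obtain
\begin{align}
n(x)&=g^2F_W,\nonumber\\
N(x)&=(F_W+ux^2)\,\vec w\vec w^{\,T}
+S\,(\vec w\vec b^{\,T}+\vec b\vec w^{\,T})+F_B\,\vec b\vec b^{\,T},\nonumber\\
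\vec G(x)&=g^2\big[F_W\vec w+p_Wx^2\vec z\,\big],\nonumber\\
\vec K(x)&=g^2\big[(F_W+ux^2+p_Wx^2)\,\vec w+(S+p_Bx^2)\,\vec b\,\big],
\label{dict}\\
\vec L(x)&=g^2\big[(l_0+l_Wx)\,\vec w+l_Bx\,\vec b\,\big],\qquad
J(x)=g^2g_Z\,p_Cx^2,\nonumber\\
R(x)&\doteq(g_Z^2/g^2)\big[1+t_1x+(t_2-t_W)x^2\big].\nonumber
\end{align}
We never expand $g$, $g_Z$, $\vec w$ or $\vec b$, so double insertions
are included automatically. The $x$ dependence of every function in
Eq.~(\ref{dict}) is $O(\Lambda^{-2})$, while $r=x+O(\Lambda^{-4})$. Up to
$O(\Lambda^{-6})$, primes are therefore derivatives with respect to $x$
at $x=1$.

Let $\vec m$ be the vector with $\vec m\cdot\vec w=1$ and
$\vec m\cdot\vec b=0$, and put $\vec P=p_W\vec w+p_B\vec b$. Then
Eq.~(\ref{dict}) gives
\begin{align}
\vec K(x)&=g^2N(x)\vec m+g^2x^2\vec P,\qquad
\vec G(x)=n(x)\vec w+g^2x^2p_W\vec z,\label{KG}\\
\vec\Delta(x)&=g^2\big[ux^2\vec w+(S+p_Bx^2+p_Wx^2)\,\vec b\,\big].
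\label{Del}
\end{align}
At $x=1$ we have $\vec K=g^2\vec m+g^2\vec P$ and
$\vec G=\vec w+g^2p_W\vec z$. Hence $g^2\vec m$ may be replaced by
$\vec K$, and $\vec w$ by $\vec G$, wherever they multiply a quantity of
order $\Lambda^{-2}$. Differentiating Eq.~(\ref{KG}),
\begin{equation}
\begin{array}{ll}
\vec K'\doteq N'\vec K+2g^2\vec P,\qquad &
\vec K''\doteq N''\vec K+2g^2\vec P,\\[3pt]
\vec G'\doteq n'\vec G+2g^2p_W\vec z, &
\vec G''\doteq n''\vec G+2g^2p_W\vec z .
\end{array}
\label{der}
\end{equation}

We now extrapolate to the symmetric point $x=0$, as has been done to
correlate the multi--Higgs couplings of longitudinal gauge
bosons~\cite{flare}. A quadratic polynomial takes the value
$f-f'+\frac12f''$ there. By Eq.~(\ref{Del}), $\vec\Delta(x)$ vanishes at
$x=0$, so $2\vec\Delta\doteq\vec\Delta'+(\vec\Delta'-\vec\Delta'')$.
Evaluating the bracket with Eq.~(\ref{der}) proves Eq.~(\ref{resA}).

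Equation (\ref{der}) also gives $\vec K_*\doteq g^2\vec m$ and
$\vec G_*\doteq\vec w$. Therefore $\vec K_*\cdot\vec G_*\doteq g^2$, and
$K_{*Z}\doteq g^2/g_Z$ because $\vec m\cdot\vec z=1$. Since $R(x)$ equals
$g_Z^2/g^2$ at $x=0$, this proves Eq.~(\ref{resB}). Finally,
$\vec L-\vec L'\doteq g^2l_0\vec G$ and $J(x)\propto x^2$ prove
Eq.~(\ref{resC}). The dual functions obey Eqs.~(\ref{dict})--(\ref{Del})
with tilded coefficients and the same $g$, $\vec w$, $\vec b$ and
$\vec m$, so the same steps prove the tilded relations.

At order $\Lambda^{-2}$ the second derivatives vanish, and so do $p_W$
and $p_B$. Then $\vec\Delta=(N'-n')\vec K$, and we recover the
dimension--six correlations~\cite{primaries} in the form
\begin{equation}
\Delta\kappa_\gamma=N'_{\gamma\gamma}+\frac csN'_{\gamma Z}-n',\qquad
\Delta g_1^Z=\frac{\Delta\kappa_\gamma}{c^2}+\frac{R'}{2s^2R},\qquad
\Delta\kappa_Z=\Delta g_1^Z-\frac{s^2}{c^2}\Delta\kappa_\gamma .
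\label{d6}
\end{equation}

Two combinations of TGC need no four--leg coupling even at order
$\Lambda^{-4}$. Write the single--Higgs tensor couplings as
\[
\frac hv\Big[2a_{WW}W^+_{\mu\nu}W^{-\mu\nu}+a_{ZZ}Z_{\mu\nu}Z^{\mu\nu}
+2a_{\gamma Z}A_{\mu\nu}Z^{\mu\nu}
+a_{\gamma\gamma}A_{\mu\nu}A^{\mu\nu}\Big]+\mbox{duals}.
\]
They satisfy the sum rules
\begin{align}
s^2\Delta\kappa_\gamma+c^2(\Delta\kappa_Z-\Delta g_1^Z)
&\doteq a_{WW}-c^2a_{ZZ}-2sc\,a_{\gamma Z}-s^2a_{\gamma\gamma},
\label{sr}\\
s^2\tilde\kappa_\gamma+c^2\tilde\kappa_Z
&\doteq\tilde a_{WW}-c^2\tilde a_{ZZ}-2sc\,\tilde a_{\gamma Z}
-s^2\tilde a_{\gamma\gamma}.
\label{srt}
\end{align}
Each side vanishes at order $\Lambda^{-2}$. At the next order the two
sides agree with no quadratic correction.

To see this, note that Eq.~(\ref{Del}) gives
$\vec m\cdot\vec\Delta=g^2u$. Equation (\ref{dict}) gives
$\vec m^{\,T}N(x)\vec m=n(x)/g^2+ux^2$, which at $x=1$ says
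$|\vec m|^2=1/g^2+u$. Its derivative then yields
$\vec m^{\,T}(N'-n')\vec m\doteq2u$. Hence
\begin{equation}
2\,\vec k\cdot\vec\Delta\doteq\vec k^{\,T}(N'-n')\vec k
\label{srk}
\end{equation}
for $\vec k=g^2\vec m$. A shift $\delta\vec k=O(\Lambda^{-2})$ changes
both sides by $2\,\delta\vec k\cdot\vec\Delta+O(\Lambda^{-6})$, because
$(N'-n')\vec k=\vec\Delta+O(\Lambda^{-4})$. We may therefore take
$\vec k=(e,ec/s)$. Both sides are $O(\Lambda^{-4})$, so we may also set
$\partial_hr=2/v$, which gives $n'=-2a_{WW}$ and $N'_{UV}=-2a_{UV}$. This
proves Eq.~(\ref{sr}), and the same steps with $\tilde u$ prove
Eq.~(\ref{srt}). The freedom in $\vec k$ shows that both hold for any
input scheme used to define $s$ and $c$.

The operator
${\cal O}_B=\frac i2(D_\mu\Phi)^\dagger\cB^{\mu\nu}D_\nu\Phi$ of
Ref.~\cite{source} provides an independent check of the double
insertions, since it lies outside our starting basis. It adds
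$(\beta/2g^2)\,\cB\cdot(dx\wedge z-x\Omega)$ to the standard model, where
$\beta=g^2v^2f_B/8\Lambda^2$. Let $g_Y$ be the hypercharge coupling and
$\epsilon=\beta g_Y^2/g^2$. The substitution
$z\to z\exp[-\epsilon(x-1)]$ at fixed $w^a$ removes the $dx$ terms, up to
$O(\epsilon^2)$ contact terms of the type found in ${\cal L}_4$. With
$\vec b(x)=\vec w-\vec z\exp[-\epsilon(x-1)]$, it leaves $r=x$, $n=1$,
$\vec G=\vec w$ and
\[
\vec K(x)=\vec w+\beta x\,\vec b(x),\qquad
N(x)=\frac{\vec w\vec w^{\,T}}{g^2}+\frac{\vec b(x)\vec b(x)^T}{g_Y^2},
\qquad R(x)=\frac{\exp[-2\epsilon(x-1)]}{c^2},
\]
where $\vec w=g(s,c)$ and $\vec b=g_Y(c,-s)$. It follows that
\[
\vec\Delta'=\beta\vec b+\beta\epsilon\vec z,\qquad
N'\vec K=\beta(1-\epsilon)\vec b+\beta\epsilon\vec z,\qquad
N''\vec K\doteq\beta\epsilon(2\vec z-\vec b).
\]
The right--hand side of Eq.~(\ref{resA}) is thus
$2\beta\vec b=2\vec\Delta$, as required. Likewise
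$\vec K_*=\vec w+\beta(1-\epsilon/2)\vec b$, so that
$K_{*Z}\doteq gc\exp(-\epsilon)$ and both sides of Eq.~(\ref{resB}) equal
$g^2$.

We finally show that these results cannot be obtained from less input.
\begin{itemize}

\item {\em The couplings $\lambda_\gamma$ and $\tilde\lambda_\gamma$
cannot be determined from Higgs couplings.} They are shifted by $l_0$ and
$\tilde l_0$, whose operators contain no Higgs field.

\item {\em The $hWWV$ couplings are needed.} The terms with $p_B$ and
$p_W$ are gauge invariant dimension--eight operators on their own:
\begin{equation}
x^2\cB\cdot\Omega\propto
i(D_\mu\Phi)^\dagger\tilde\Phi\,\tilde\Phi^\dagger(D_\nu\Phi)\,\cB^{\mu\nu},
\qquad
x^2Y\propto\epsilon^{abc}j^a_\mu j^b_\nu\,\cW^{c\mu\nu}.
\label{blind}
\end{equation}
Here $\tilde\Phi=i\sigma^2\Phi^*$ and
$j^a=i\Phi^\dagger\sigma^aD\Phi+\hc=-\frac12\phi^2(w^1,w^2,z)$. These are
the doublet versions of chiral operators known to decorrelate TGC from
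Higgs couplings~\cite{brivio}. All their vertices contain at least three
gauge bosons, and they shift the TGC by
\begin{equation}
\delta\kappa_\gamma=g^2(p_W+p_B),\qquad
\delta g_1^Z=\frac{g^2p_W}{c^2},\qquad
\delta\kappa_Z=g^2\Big(p_W-\frac{s^2}{c^2}p_B\Big).
\label{plane}
\end{equation}
The terms with $\tilde p_B$, $p_C$, $\tilde p_C$, $l_0$, $\tilde l_0$,
$l_B$ and $\tilde l_B$ also contain at least three gauge bosons. By
Eq.~(\ref{dict}) they move the TGC in seven further independent
directions, making nine out of eleven. So Eqs.~(\ref{sr}) and (\ref{srt})
are the only combinations fixed at this order by vertices with at most
two gauge bosons, even if those vertices include fermions and any number
of Higgs bosons.

\item {\em At order $\Lambda^{-2k}$, Higgs vertices with at least $k+2$
legs are needed.} Consider
\begin{equation}
\delta{\cal L}=-\tfrac12\eta\,\cB\cdot(q\,\Omega-dq\wedge z),\qquad
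q=1-(1-x)^k,\qquad \eta=O(\Lambda^{-2k}).
\end{equation}
The polynomial $q$ has no constant term, and its monomial $x^j$
contributes
$jx^{j-1}\cB\cdot(x\Omega-dx\wedge z)-(j-1)x^j\cB\cdot\Omega$. This
combines $(\Phi^\dagger\Phi)^{j-1}{\cal O}_B$ with
$(\Phi^\dagger\Phi)^{j-2}$ times the first operator in
Eq.~(\ref{blind}), the latter being absent for $j=1$. So $\delta{\cal L}$
is a sum of gauge invariant operators of dimension at most $4+2k$. Its
Higgs--free part is a pure TGC with $\delta\kappa_\gamma=g^2\eta$. Every
other vertex has at least $k$ Higgs bosons and two vectors. The case
$k=2$ shows that double--Higgs couplings are needed in Eq.~(\ref{resA}).
The case $k=3$ shows that four legs do not suffice at order
$\Lambda^{-6}$.

\item {\em The sum rules do not extend to order $\Lambda^{-6}$.}
Replacing $\cB$ by $(\Phi^\dagger\sigma^a\Phi)\cW^a$ in
Eq.~(\ref{blind}) gives the dimension--ten operator
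$x^3\cW^3\cdot\Omega$. It shifts $\vec\Delta$ along $\vec w$, and so
changes the left--hand side of Eq.~(\ref{sr}), but it has no vertex with
fewer than three gauge bosons. Its dual does the same for
Eq.~(\ref{srt}).
\end{itemize}

\section{Discussion and conclusions}

The determination of TGC from Higgs couplings was carried out for a
restricted dimension--six Lagrangian in Ref.~\cite{source} and for the
general one in Ref.~\cite{primaries}. Equations
(\ref{resA})--(\ref{resC}) extend it to the complete effective theory at
order $1/\Lambda^4$. They contain no Wilson coefficients and relate only
quantities defined on shell.

The result also delimits what present Higgs data can say. The shifts in
Eq.~(\ref{plane}) fill exactly the
$\Delta\kappa_\gamma\otimes\Delta g_1^Z$ plane studied in
Ref.~\cite{source}. At tree level they leave untouched $h\to4f$,
$h\to\gamma\gamma$, $h\to Z\gamma$, associated production and vector
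boson fusion. Bounds on that plane from these processes therefore require
an assumption on the size of $p_W$ and $p_B$. Equation (\ref{der}) shows
how $hWWV$ couplings, which enter $WWh$, $WZh$, $W\gamma h$ and
$h\gamma jj$ production, can replace that assumption by a measurement.

The direction transverse to the plane is fixed by Eq.~(\ref{sr}) with no
such assumption. Its left--hand side is a known probe of the operator
behind the $U$ parameter~\cite{hedron}. The single--insertion form of
this sum rule can be inferred from published vertices~\cite{geo,univ}. It
may also be contained in the work of Ref.~\cite{bgg}, of which we know no
published version, so we claim no priority for that form. What we add
there is its validity with double insertions, its $CP$--odd partner and
the proof that there are no others. Testing these sum rules requires
fitting the $hWW$ and $hZZ$ tensor couplings independently, whereas
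experimental analyses often tie them together~\cite{cms}.

We have not performed a fit, and we do not claim tighter numerical limits
than those of Ref.~\cite{fits}. The improvement lies in the order and
generality of the determination. Most of the four--leg couplings it needs
are still poorly measured, and loop corrections must be accounted for
when they are extracted from data. Once that is done, a violation of
these relations would point to operators of dimension ten or higher, or
to physics that cannot be described by local operators built from one
doublet.

\end{document}
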